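\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Cohomological rigidity of Bott manifolds among all Fano manifolds}
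\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45; Secondary 57R19, 14M25, 14E30}
\keywords{Cohomological rigidity, Fano manifold, Bott manifold, extremal ray}

\begin{abstract}
We classify, in every dimension, the Fano manifolds whose integral cohomology ring is that of a Bott manifold. No torus action, bundle structure or condition on characteristic classes is assumed. These manifolds turn out to be towers of $\PP^1$-bundles indexed by decorated rooted forests. In particular, for a Fano Bott manifold $B$ and an arbitrary Fano manifold $X$, the following are equivalent:
\begin{itemize}
\item[(1)] $X$ is a Fano Bott manifold diffeomorphic to $B$;
\item[(2)] $X$ and $B$ have isomorphic graded integral cohomology rings.
\end{itemize}
Thus the cohomology ring alone forces $X$ to be toric. If the ring isomorphism preserves the first Chern class, then it is induced by an isomorphism of varieties.
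\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomological rigidity problem}

All varieties are defined over $\CC$. A \emph{toric manifold} is a smooth complete toric variety, and a \emph{Fano manifold} is a smooth projective variety $X$ with $-K_X$ ample. We write $H^*(X)$ for $H^*(X;\ZZ)$, and isomorphisms of cohomology rings are always graded.

Masuda and Suh \cite{MS} asked whether the cohomology ring determines a toric manifold up to diffeomorphism. Fu, Gong, Ivanov and Li \cite{FGIL} recently showed that it does not, in any complex dimension at least four. For toric Fano manifolds, on the other hand, the known results are affirmative \cite{Choi,HK,HKM,HT}.

In all of these results, both manifolds are assumed to be toric. One may ask whether the Fano condition makes it unnecessary to assume this for one of them.

\begin{problem}\label{problem}
Let $B$ be a toric Fano manifold, and let $X$ be any Fano manifold with $H^*(X)\cong H^*(B)$. Is $X$ toric? Is it diffeomorphic to $B$?
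\end{problem}

For $B=\PP^n$ this is a conjecture of Fujita \cite{Fu}, which has been proved for $n\le 6$ (see \cite{Fu,LW} and the survey \cite{De}). The difficulty is that the ring carries no evident information on group actions, on the ample cone, or on the integral characteristic classes of $X$.

\subsection{Bott manifolds and Fano manifolds}

A \emph{tower of $\PP^1$-bundles} is a sequence
\[
X_n\to X_{n-1}\to\cdots\to X_0=\{\text{pt}\},\qquad X_j=\PP(V_j),
\]
where $V_j$ is a vector bundle of rank two on $X_{j-1}$. If every $V_j$ is a direct sum of line bundles, then $X_n$ is toric and is called a \emph{Bott manifold}.

Inside the toric category, the rigidity of Bott manifolds is well understood. A projective toric manifold with the cohomology ring of a Bott manifold is itself a Bott manifold, by Masuda and Panov \cite{MP}. The following three theorems then apply.

\begin{thm}[Higashitani--Kurimoto \cite{HK}]\label{thm:HK}
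Two Fano Bott manifolds have isomorphic cohomology rings if and only if they are diffeomorphic, and this happens if and only if their matrices are Fano Bott equivalent.
\end{thm}

Fano Bott equivalence is generated by three explicit matrix operations. The proof in \cite{HK} encodes Fano Bott manifolds by signed rooted forests.

\begin{thm}[Cho--Lee--Masuda--Park \cite{CLMP}]\label{thm:CLMP}
Two Fano Bott manifolds are isomorphic as varieties if some isomorphism of their cohomology rings preserves $c_1$.
\end{thm}

\begin{thm}[Choi--Hwang--Jang {\cite[Theorem 1.1]{CHJ}}]\label{thm:CHJ}
Every isomorphism between the cohomology rings of two Bott manifolds is induced by a diffeomorphism.
\end{thm}

Our aim is to remove the toric hypothesis on one side of these theorems.

\subsection{Main Result}

In Section~\ref{sec:forest} we define \emph{decorated forests}. To each decorated forest $T$ with $n$ vertices we attach an explicit $n$-dimensional tower of $\PP^1$-bundles $X_T$. It is a Fano manifold, and it is diffeomorphic to a Bott manifold.

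\begin{thm}[Main Result]\label{thm:main}
Let $X$ be a Fano manifold. Assume that $H^*(X)\cong H^*(B)$ for some Bott manifold $B$, not necessarily Fano. Then the following hold.
\begin{itemize}
\item[(1)] $X\cong X_T$ for a decorated forest $T$, which is unique up to isomorphism.
\item[(2)] Every isomorphism $H^*(B)\to H^*(X)$ is induced by a diffeomorphism.
\item[(3)] If $B$ is Fano, then $X$ is a Fano Bott manifold.
\item[(4)] For any Fano manifold $X'$, every $c_1$-preserving isomorphism $H^*(X')\to H^*(X)$ is induced by an isomorphism of varieties.
\end{itemize}
\end{thm}

Together with Theorem~\ref{thm:HK}, this solves Problem~\ref{problem} for all Fano Bott manifolds.

\begin{cor}\label{cor:main}
For a Fano Bott manifold $B$ and an arbitrary Fano manifold $X$, the following are equivalent:
\begin{itemize}
\item[(1)] $X$ is a Fano Bott manifold whose matrix is Fano Bott equivalent to that of $B$;
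\item[(2)] $X$ is diffeomorphic to $B$;
\item[(3)] $H^*(X)\cong H^*(B)$.
\end{itemize}
\end{cor}

For instance, $(\PP^1)^n$ is the only Fano manifold with its cohomology ring.

The Fano hypotheses on $B$ in (3) and on $X$ are both needed. In every dimension at least three, some $X_T$ are not toric (Example~\ref{ex:count}). There is also a rational threefold with the cohomology ring of a Bott manifold which is not a $\PP^1$-bundle (Example~\ref{ex:nonFano}). We do not settle Problem~\ref{problem} for other toric Fano manifolds, even when $X$ is assumed to be toric.

The heart of the proof is to find a single $\PP^1$-bundle structure on $X$. We differentiate the quadratic relations of $H^*(X)$ along an extremal ray. In suitable coordinates, a ray of fiber type then has one nonzero coordinate and a birational ray has two, so the birational rays are the edges of a graph. If all rays were birational, this graph would contain a cycle. Integrality leaves only two shapes for the cycle, and each leads to a nef and big divisor of volume zero.

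\subsection{Structure of the paper}
Section~\ref{sec:pre} collects the facts we use on extremal rays and projective bundles. Section~\ref{sec:ring} describes the extremal rays in terms of the cohomology ring (Proposition~\ref{prop:rays}). Section~\ref{sec:bundle} proves that a ray of fiber type exists (Theorem~\ref{thm:bundle}). Section~\ref{sec:forest} gives the classification by decorated forests (Propositions~\ref{prop:class} and~\ref{prop:c1}). Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

In this section, we fix notation and state the results from algebraic geometry on which the paper relies.

\subsection{Extremal rays}

Let $X$ be a Fano manifold of dimension $n$. Then $\Pic X=H^2(X)$, and we write line bundles additively. An \emph{extremal class} is the primitive integral generator of an extremal ray of the cone of curves $\NE(X)\subset H_2(X;\RR)$.

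\begin{thm}[see {\cite[Theorem 3.7]{KM}}]\label{thm:cone}
The cone $\NE(X)$ is dual to the nef cone and is generated by finitely many extremal classes. For each extremal class $C$, there is a morphism $\varphi\colon X\to X'$ with connected fibers onto a normal projective variety which contracts exactly the curves with class in $\RR_{>0}C$. Moreover,
\[
\varphi^*\Pic X'=\{D\in\Pic X: D\cdot C=0\}.
\]
\end{thm}

\begin{thm}[\cite{An}, {\cite[Theorem 1.2]{Wi}}]\label{thm:Ando}
Suppose that all fibers of $\varphi$ have dimension at most one. Then $X'$ is smooth, and $\varphi$ is either a conic bundle or the blow-up of a smooth subvariety of codimension two.
\end{thm}

We call $C$ \emph{of fiber type} in the first case and \emph{birational} in the second. A birational $C$ is the class of a nontrivial fiber, and $-K_X\cdot C=1$. These fibers cover the exceptional divisor $E$, so
\begin{equation}\label{eq:sign}
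E\cdot C=-1,\qquad F\cdot C\ge0\quad\text{for every prime divisor }F\ne E.
\end{equation}
We also recall that a nef divisor $D$ which is the sum of $-K_X$ and an effective divisor is big, so that $D^n>0$.

\subsection{Projective bundles}\label{sec:proj}

Let $V$ be a bundle of rank two on a smooth projective variety $Y$. Let $\pi\colon\PP(V)\to Y$ be the bundle of its one-dimensional quotients, and put $x=c_1(\OO(1))$. Then $H^*(\PP(V))=H^*(Y)\oplus xH^*(Y)$, and
\[
x^2-c_1(V)x+c_2(V)=0,\qquad -K_{\PP(V)/Y}=2x-c_1(V).
\]
We use the following standard facts.
\begin{itemize}
\item[(P1)] If $\PP(V)$ is Fano, then so is $Y$ \cite[Corollary 2.9]{KMM}.
\item[(P2)] $V$ is called \emph{nef} if $x$ is nef. Pullbacks, quotients and extensions of nef bundles are nef. If $V$ is nef and $Y$ is a surface, then $c_1(V)^2-c_2(V)=x^3\ge0$.
\item[(P3)] A line bundle of degree $-1$ on the fibers of $\pi$ has no cohomology.
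\item[(P4)] Let $W$ be a nef bundle of rank two on $\PP(V)$. If $W$ has degree $0$ on the fibers of $\pi$, then it is trivial on them, so it is a pullback from $Y$. If $W$ has degree $1$, then it restricts to $\OO(1)\oplus\OO$ on every fiber. In that case there is an exact sequence $0\to\OO(L)\to W\to\OO(M)\to0$, where $L$ and $M$ have fiber degrees $1$ and $0$.
\end{itemize}

\section{Tower rings and extremal rays}\label{sec:ring}

In this section, we introduce a class of rings which contains the cohomology rings of Bott manifolds and is suited to induction. We then determine the shape of an extremal class.

\subsection{Tower rings}

\begin{defi}
A \emph{tower ring} of height $n$ is a graded ring with a presentation
\[
R=\ZZ[x_1,\dots,x_n]/(f_1,\dots,f_n),\qquad f_j=x_j^2-\alpha_jx_j-\delta_j,
\]
where $\alpha_j$ is a linear form and $\delta_j$ is a quadratic form in $x_1,\dots,x_{j-1}$.
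\end{defi}

The square-free monomials form a $\ZZ$-basis of $R$. Let $A=\bigoplus_j\ZZ x_j$, and let $\Lambda$ be the dual lattice. As in \cite{CMM}, we complete the squares by putting $y_j=x_j-\alpha_j/2$. Then $2y_j\in A$ and
\begin{equation}\label{eq:triangular}
f_j=y_j^2-(\text{a quadratic form in }y_1,\dots,y_{j-1}).
\end{equation}
Let $e_1,\dots,e_n$ be the basis of $\Lambda_\QQ$ dual to $y_1,\dots,y_n$. The \emph{coordinates} of $C\in\Lambda_\QQ$ are the numbers $y_j\cdot C$, and $\supp C=\{j:y_j\cdot C\neq0\}$. The \emph{level} of $D\in A_\QQ$ is the largest $j$ such that $y_j$ occurs in $D$. The level of $0$ is $0$.

Let $\calQ\subset\Sym^2A_\QQ$ be the span of $f_1,\dots,f_n$. We regard its elements as quadratic forms on $\Lambda_\QQ$, and we write $\partial_C$ for the derivative in the direction $C$. Put
\[
J(C)=\{\partial_Cq:q\in\calQ\},\qquad J_0(C)=\{\partial_Cq:q\in\calQ,\ q(C)=0\}.
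\]
These are subspaces of $A_\QQ$ which do not depend on the presentation. Since $(\partial_Cq)\cdot C=2q(C)$, we have $J_0(C)=J(C)\cap C^\perp$.

\begin{lem}\label{lem:basic}
Let $0\ne C\in\Lambda_\QQ$ and $i=\min\supp C$.
\begin{itemize}
\item[(1)] We have $f_i(C)\ne0$, $J(C)=\QQ y_i\oplus J_0(C)$ and $\dim J(C)\ge|\supp C|$.
\item[(2)] If $C\in\Lambda$, then all coordinates of $C$ lie in $\frac12\ZZ$, and $y_i\cdot C\in\ZZ$. In particular, $\frac12e_k\notin\Lambda$ for every $k$.
\item[(3)] Let $D,u\in A_\QQ$ be nonzero with $Du\in\calQ$. Then $D=a(y_j+w)$ and $u=b(y_j-w)$ for some $j$, some $a,b\in\QQ$ and some $w$ of level less than $j$. In particular, $D$ determines $u$ up to a scalar.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{eq:triangular}, the form $\partial_Cf_j$ has level $j$ for each $j\in\supp C$. Moreover, $\partial_Cf_i=2(y_i\cdot C)y_i$.

(2) We have $2y_j\in A$. Since $C$ vanishes on $x_1,\dots,x_{i-1}$, we also have $y_i\cdot C=x_i\cdot C$.

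(3) Write $Du=\sum_{k\le j}t_kf_k$ with $t_j\ne0$. The right side is $t_jy_j^2$ plus a form in $y_1,\dots,y_{j-1}$, so its linear factors have the stated shape.
\end{proof}

\begin{lem}\label{lem:rankone}
Let $C\in\Lambda$ be primitive with $J_0(C)=0$, and choose $h\in A$ with $h\cdot C=1$. Then the subring $R'$ generated by $A\cap C^\perp$ is a tower ring of height $n-1$, and $R=R'\oplus hR'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}~(1), $\supp C=\{i\}$ for some $i$. Let $A_k=\bigoplus_{j\le k}\ZZ x_j$ and $W_k=A_k\cap C^\perp$. Let $R^{(k)}$ and $P^{(k)}$ be the subrings of $R$ generated by $A_k$ and $W_k$. Let $I_k\subset\Sym^2W_k$ be the lattice of quadrics which vanish in $R$. We claim that
\begin{equation}\label{eq:Pk}
P^{(k)}=\Sym(W_k)/(I_k),\qquad \operatorname{rank}I_k=\operatorname{rank}W_k .
\end{equation}

This is clear for $k<i$, where $W_k=A_k$. For $k\ge i$, write $A_k=W_k\oplus\ZZ h_k$, with $h_n=h$. Then $R^{(k)}/(W_k)=\ZZ[h_k]/(gh_k^2)$, where $g$ is the greatest common divisor of the coefficients of $h_k^2$ in $f_1,\dots,f_k$. This ring is a finitely generated abelian group, so $g=1$. Hence the lattice spanned by $f_1,\dots,f_k$ has a basis $f,q_2,\dots,q_k$ in which $f$ is monic in $h_k$ and $q_l(C)=0$ for all $l$. Since $J_0(C)=0$, we have $\partial_Cq_l=0$, that is, $q_l\in\Sym^2W_k$. Therefore
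\[
R^{(k)}=\bigl(\Sym(W_k)/(q_2,\dots,q_k)\bigr)[h_k]/(f).
\]
This proves \eqref{eq:Pk}. For $k=n$ it also gives $R=R'\oplus hR'$.

We have $W_i=W_{i-1}$. For $k\ne i$, write $W_k=W_{k-1}\oplus\ZZ z_k$. Since $I_{k-1}$ is saturated in $I_k$, we can also write $I_k=I_{k-1}\oplus\ZZ g_k$. The ring $P^{(k)}/(W_{k-1})$ is a finitely generated abelian group, so the coefficient of $z_k^2$ in $g_k$ is $\pm1$. Thus the $z_k$ and $\pm g_k$ present $R'=P^{(n)}$ as a tower ring.
\end{proof}

\subsection{The shape of an extremal class}

Let $X$ be a Fano manifold such that $H^*(X)=R$ is a tower ring of height $n$. Then $\dim X=n$, $A=\Pic X$ and $\Lambda=H_2(X;\ZZ)$. The presentation of $R$ is arbitrary and need not be related to the geometry of $X$.

\begin{prop}\label{prop:rays}
Let $C$ be an extremal class of $X$, with contraction $\varphi\colon X\to X'$. Then one of the following holds.
\begin{itemize}
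\item[(F)] $\varphi$ is the projectivization of a bundle of rank two, and $C$ is the class of a fiber. Moreover, $J_0(C)=0$, $X'$ is Fano, and $H^*(X')$ is a tower ring.
\item[(B)] $C$ is birational, and $\supp C=\{i,j\}$ with $i<j$. The exceptional divisor has class $E=\varepsilon(y_j+w)$, where $\varepsilon=\pm1$ and $w$ has level less than $j$. Moreover,
\[
\varepsilon y_j\cdot C=\varepsilon w\cdot C=-\tfrac12,\qquad y_j^2-w^2\in\calQ,\qquad J_0(C)=\QQ(y_j-w).
\]
\end{itemize}
In case {\rm(B)} we have $w\cdot e_i\neq0$, together with the following two properties.
\begin{itemize}
\item[(B1)] If $q\in\calQ$ involves only $y_1,\dots,y_{j-1}$, then $\partial_{e_i}q\in\QQ y_i$.
\item[(B2)] If $w_1$ has level less than $j$, $y_j^2-w_1^2\in\calQ$ and $w_1\cdot C=w\cdot C$, then $w_1=w$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\varphi$ contracts a surface $S$ to a point, and let $H$ be ample. Every $D\in A$ is numerically equivalent on $S$ to $\frac{D\cdot C}{H\cdot C}H$. Hence
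\[
0=f_j\cdot S=f_j(C)\,\frac{H^2\cdot S}{(H\cdot C)^2}
\]
for all $j$, which contradicts Lemma~\ref{lem:basic}~(1). So Theorem~\ref{thm:Ando} applies.

Choose $h\in A$ with $h\cdot C=1$. Every $q\in\calQ$ with $q(C)=0$ can be written as
\begin{equation}\label{eq:expand}
q=q_0+h\,\partial_Cq,\qquad q_0\in\Sym^2C^\perp,\quad\partial_Cq\in C^\perp .
\end{equation}
By Theorem~\ref{thm:cone}, the classes of $q_0$ and $\partial_Cq$ are pulled back from $X'$.

\smallskip
\noindent\underline{The case of a conic bundle.}
Pushing \eqref{eq:expand} forward to $X'$ gives $\partial_Cq=0$. Thus $J_0(C)=0$. By Lemma~\ref{lem:rankone}, $R=R'\oplus hR'$, where $R'\subset\varphi^*H^*(X')$. In the top degree, this shows that the class of a point is the product of $h$ and an integral multiple of the class of a fiber. Hence the fibers have class $C$.

Every component of a fiber has class a positive integral multiple of $C$. So all fibers are reduced and irreducible conics, and $X=\PP(\varphi_*\OO(h))$. Comparing $R=H^*(X')\oplus hH^*(X')$ with $R=R'\oplus hR'$, we get $H^*(X')=R'$. Finally, $X'$ is Fano by (P1).

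\smallskip
\noindent\underline{The case of a blow-up.}
Let $Z\subset X'$ be the center. Restrict \eqref{eq:expand} to $E$ and push it forward along the $\PP^1$-bundle $E\to Z$. We find that $\partial_Cq$ restricts to zero on $E$. Therefore $Eu\in\calQ$ for all $u\in J_0(C)$.

If $J_0(C)=0$, then Lemma~\ref{lem:rankone} gives $D^n=0$ for all $D\in C^\perp$. This fails for the pullback of an ample divisor on $X'$, so $J_0(C)\ne0$. Lemma~\ref{lem:basic}~(3) now gives $E=\varepsilon(y_j+w)$ with $\varepsilon\in\QQ$, and $J_0(C)=\QQ(y_j-w)$. Here $\varepsilon$ is the coefficient of $x_j$ in $E$, so it is an integer.

From $E\cdot C=-1$ and $(y_j-w)\cdot C=0$ we obtain $\varepsilon y_j\cdot C=\varepsilon w\cdot C=-\frac12$. Since $y_j\cdot C\in\frac12\ZZ$, it follows that $\varepsilon=\pm1$. Since $w\cdot C\ne0$ and $\dim J(C)=2$, we have $\supp C=\{i,j\}$ with $i<j$ and $w\cdot e_i\ne0$.

For (B1), the form $\partial_Cq=(y_i\cdot C)\partial_{e_i}q$ has level less than $j$ and lies in $J(C)=\QQ y_i\oplus\QQ(y_j-w)$. For (B2), the quadric $q=w^2-w_1^2\in\calQ$ vanishes at $C$. Hence $\partial_Cq=2(w\cdot C)(w-w_1)$ lies in $J_0(C)$. It has level less than $j$, so it is zero.
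\end{proof}

\section{Existence of a $\PP^1$-bundle structure}\label{sec:bundle}

The goal of this section is to show that case (F) of Proposition~\ref{prop:rays} always occurs. We keep the assumptions on $X$. For birational extremal classes $C,C',C''$, we denote the data in (B) by $E,\varepsilon,w$, by $E',\varepsilon',w'$ and by $E'',\varepsilon'',w''$, respectively.

We first examine two classes whose supports have the same smaller element.

\begin{lem}\label{lem:edges}
Let $C\ne C'$ be birational extremal classes with supports $\{i,j\}$ and $\{i,k\}$, where $i<j\le k$.
\begin{itemize}
\item[(1)] If $j=k$, then $e_k=\pm C\pm C'$ and $E\cdot C'=E'\cdot C=0$.
\item[(2)] Let $j<k$, and let $C''\ne C$ be a birational extremal class with $j\in\supp C''$. Then $\supp C''=\{j,k\}$. The numbers $E\cdot C'$ and $E\cdot C''$ are equal to the same positive integer $a$, and
\[
C'+C''+2aC=\pm e_k .
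\]
\end{itemize}
\end{lem}

\begin{proof}
(1) Put $t=(y_i\cdot C')/(y_i\cdot C)$. Then $E\cdot C'=\varepsilon y_j\cdot C'-t/2$ is an integer, so $t$ is an odd integer. By symmetry so is $1/t$, and thus $t=\pm1$. The class $C'-tC$ is a nonzero multiple of $e_j$. Hence $y_j\cdot C'=-t\,y_j\cdot C$ and $C'-tC=\pm e_j$. It follows that $E\cdot C'=t/2-t/2=0$, and likewise $E'\cdot C=0$.

(2) Apply (B1) for $C'$ to $y_j^2-w^2$. Since $w\cdot e_i\ne0$, we get $w\in\QQ y_i$. Put $a=E\cdot C'=\varepsilon w\cdot C'$, which is nonzero. The divisors $E$ and $E'$ have different levels, so $a>0$ by \eqref{eq:sign}. The class $G=C'+2aC\in\Lambda$ satisfies $w\cdot G=0$, and so
\[
G=-\varepsilon a\,e_j\pm\tfrac12e_k .
\]

Suppose that $\supp C''=\{m,j\}$ with $m<j$. If $m\ne i$, then $E\cdot C''=\pm\frac12$, which is absurd. If $m=i$, then $e_j\in\Lambda$ by (1). The formula for $G$ then gives $\frac12e_k\in\Lambda$, contrary to Lemma~\ref{lem:basic}~(2).

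Hence $\supp C''=\{j,l\}$ with $l>j$. Put $b=E\cdot C''=\varepsilon y_j\cdot C''$, which is positive for the same reason as $a$. Put $G'=C''+2bC\in\Lambda$. Then
\[
C''=\varepsilon b\,e_j\pm\tfrac12e_l,\qquad G'=-\tfrac ba\,(y_i\cdot C')\,e_i\pm\tfrac12e_l .
\]
\begin{itemize}
\item If $l>k$, apply (B1) for $C''$ to $y_k^2-w'^2$. This gives $(w'\cdot e_j)w'\in\QQ y_j$. Since $w'\cdot e_i\ne0$, we get $w'\cdot e_j=0$. Then $E'\cdot G=\pm\frac12$, a contradiction.
\item If $l<k$, apply (B1) for $C'$ to $y_l^2-w''^2$. Since $w''\cdot e_j\ne0$, we get $w''\cdot e_i=0$ in the same way. Then $E''\cdot G'=\pm\frac12$, a contradiction.
\end{itemize}
Therefore $l=k$. Both $E''\cdot G=\pm\frac12\pm\frac a{2b}$ and $E'\cdot G'=\pm\frac12\pm\frac b{2a}$ are integers, so $a=b$. Thus $C'+C''+2aC=G+C''$ is $0$ or $\pm e_k$. It is not $0$, because it has positive anticanonical degree.
\end{proof}

\begin{thm}\label{thm:bundle}
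A Fano manifold whose cohomology ring is a tower ring of height $n\ge1$ has an extremal class of fiber type.
\end{thm}

\begin{proof}
Suppose, on the contrary, that all extremal classes of $X$ are birational.

A class $D$ with $D\cdot e_n=0$ lies in the subring generated by $x_1,\dots,x_{n-1}$, so $D^n=0$. Hence
\begin{equation}\label{eq:nobig}
D\cdot e_n\ne0\quad\text{for every nef and big divisor }D.
\end{equation}
In particular, $e_n$ has constant sign on the ample cone. After replacing $x_n$ by $-x_n$ if necessary, we have $e_n\in\NE(X)$. Consider
\[
\Pi=\Bigl\{(m_C)_C: m_C\ge0,\ \sum_Cm_CC=e_n\Bigr\},
\]
where $C$ runs over the extremal classes. This is a nonempty bounded polytope.

\smallskip
\noindent\textbf{Step 1.} \emph{Every vertex of $\Pi$ is a relation
\begin{equation}\label{eq:triangle}
e_n=C'+C''+2aC
\end{equation}
as in Lemma~\ref{lem:edges}~(2), with $k=n$.}

At a vertex, the classes $C$ with $m_C>0$ are linearly independent. Regard each of them as an edge joining the two elements of its support. This gives a graph $\calG$, possibly with multiple edges, which contains the node $n$. It is connected, since a component not containing $n$ would give a linear dependence. Every node other than $n$ lies on at least two edges. So $\calG$ contains a cycle.

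Let $i$ be the smallest node of the cycle. Let $C$ and $C'$ be the two edges of the cycle at $i$, with supports $\{i,j\}$ and $\{i,k\}$, where $j\le k$. If $j<k$, let $C''$ be the other edge of the cycle at $j$. In both cases, Lemma~\ref{lem:edges} expresses $e_k$ as an integral combination of these edges. Thus $e_k\in\Lambda$. By Lemma~\ref{lem:basic}~(2), $\Lambda$ then contains no class $se_k\pm\frac12e_l$ with $l>k$. So no edge joins $k$ to a larger node.

Suppose that $k<n$, and take a shortest path in $\calG$ from $k$ to $n$. Its first step goes to a smaller node, so its smallest node $i_1$ is an interior node. Let $j_1<k_1$ be the two neighbors of $i_1$ on the path. Since $j_1\ne n$, a second edge of $\calG$ passes through $j_1$. By Lemma~\ref{lem:edges}~(2), this edge joins $j_1$ to $k_1$, and the path can be shortened. This contradiction shows that $k=n$.

If $j=k$, then $E\ne E'$ by Lemma~\ref{lem:edges}~(1), and $D=-K_X+E+E'$ is nef by \eqref{eq:sign}. We have $D\cdot C=D\cdot C'=0$, and so $D\cdot e_n=0$, contrary to \eqref{eq:nobig}. Hence $j<k$. By linear independence, the vertex is the relation given by Lemma~\ref{lem:edges}~(2).

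Note that $-K_X\cdot e_n=2+2a$. So $a$ is the same for all vertices of $\Pi$.

\smallskip
\noindent\textbf{Step 2.} \emph{Fix a relation \eqref{eq:triangle}. Then $E'=-(y_n+w')$ and $E''=-(y_n-w')$.}

The relation gives $y_n\cdot C'=y_n\cdot C''=\frac12$, so $\varepsilon'=\varepsilon''=-1$. Intersecting it with $E'$, we get $E'\cdot C''+2a\,E'\cdot C=0$. By \eqref{eq:sign}, $E'\cdot C''\ge-1$ and $E'\cdot C\ge0$, so both numbers vanish. In the same way $E''\cdot C'=0$. This means that $-w''\cdot C'=\frac12=w'\cdot C'$. By (B2) for $C'$, we conclude that $w''=-w'$.

\smallskip
\noindent\textbf{Step 3.} \emph{Let $C_1$ be an extremal class whose exceptional divisor is $E'$ or $E''$. Then $F\cdot C_1=a$ for some exceptional divisor $F$ of level less than $n$.}

By symmetry, we may assume that the exceptional divisor of $C_1$ is $E'$. Then $y_n\cdot C_1=\frac12$. The contraction of $C_1$ maps $E'$ onto a variety of dimension $n-2$, so $E'D^{n-1}=0$ for all $D\in C_1^\perp$.

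By \eqref{eq:triangular}, changing the sign of $y_n$ defines a ring automorphism of $R\otimes\QQ$. It sends $E'$ to $-E''$, and its transpose sends $C_1$ to $C_1-e_n$. Hence $E''D^{n-1}=0$ for all $D\in(e_n-C_1)^\perp$. Since $E''$ is a prime divisor, this hyperplane contains no ample class. As $-K_X\cdot(e_n-C_1)=1+2a>0$, we obtain $e_n-C_1\in\NE(X)$.

Thus $m_{C_1}>0$ at some point of $\Pi$, and hence at some vertex. Since $n\in\supp C_1$, the class $C_1$ is one of the first two terms of the relation \eqref{eq:triangle} for that vertex. The exceptional divisor of the third term is the required $F$.

\smallskip
\noindent\textbf{Step 4.} Put
\[
D=-K_X+(1+a)(E'+E'')+\sum F,
\]
where $F$ runs over the distinct exceptional divisors of level less than $n$. Let $C_1$ be an extremal class. If its exceptional divisor is $E'$ or $E''$, then Step 3 and \eqref{eq:sign} give $D\cdot C_1\ge1-(1+a)+a=0$. Otherwise its exceptional divisor has coefficient at most $1$ in $D+K_X$, and again $D\cdot C_1\ge0$. So $D$ is nef and big. However,
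\[
D\cdot e_n=(2+2a)-2(1+a)=0,
\]
which contradicts \eqref{eq:nobig}.
\end{proof}

\section{Correspondence between Fano towers and decorated forests}\label{sec:forest}

By Theorem~\ref{thm:bundle} and Proposition~\ref{prop:rays}~(F), a Fano manifold with a tower ring is a tower of $\PP^1$-bundles. In this section, we classify these towers by extending the signed rooted forests of \cite{HK}.

A tower gives a presentation of the cohomology ring in which $x_j$ is the class $\OO(1)$ of the $j$-th stage. Then $2y_j$ is the relative anticanonical class of that stage, so $-K_X=2\sum_jy_j$.

\begin{lem}\label{lem:simplicial}
Let $X$ be a Fano manifold with a tower presentation of $H^*(X)$ in which $-K_X=2\sum_jy_j$. Then $X$ has exactly $n$ extremal classes $C_1,\dots,C_n$. Either $C_i=e_i$ and it is of fiber type, or $C_i=e_i-\frac12e_j$ for some $j>i$ and it is birational. Moreover, $C_i$ is the only element of $\Lambda$ of the form $e_i-\frac12\sum_{j\in S}e_j$ with $S\subset\{i+1,\dots,n\}$.
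\end{lem}

\begin{proof}
By Proposition~\ref{prop:rays}, an extremal class is either $se_i$, of anticanonical degree $2$, or $se_i\pm\frac12e_j$, of anticanonical degree $1$. Here $s\ne0$. So the class is $e_i$ or $e_i-\frac12e_j$.

Take two elements of $\Lambda$ of the last form in the statement, with the same $i$. Their difference has coordinates in $\{0,\pm\frac12\}$, so it is zero by Lemma~\ref{lem:basic}~(2). Hence there is at most one extremal class for each $i$. Since $\NE(X)$ has dimension $n$, there is exactly one.
\end{proof}

\subsection{Decorated forests}

For a vertex $j$ of a rooted forest, let $\ch(j)$ be the set of its children. A \emph{leaf} is a vertex without children.

\begin{defi}\label{def:forest}
A \emph{decorated forest} is a finite rooted forest in which every vertex $j$ is given one of the following types, together with the indicated data.
\begin{itemize}
\item[(I)] The set $\ch(j)$ is divided into two unordered blocks, which may be empty.
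\item[(II)] The set $\ch(j)$ consists of two leaves.
\item[(III)] The vertex $j$ has a single child $c$, which is of type I and has an empty block. One child $v$ of $c$ is marked, and $v$ is a leaf.
\item[(IV)] The vertex $j$ has a single child $c$. Either $c$ is of type II or IV, or $c$ is of type III and has exactly two descendants.
\end{itemize}
\end{defi}

Let $T$ be a decorated forest. Starting from the leaves, we define
\[
Y(j)=\prod_{c\in\ch(j)}X(c),\qquad X(j)=\PP(V_j)\to Y(j),\qquad X_T=\prod_{r\text{ a root}}X(r),
\]
where the bundles $V_j$ are given below. Let $N_j$ be the class $\OO(1)$ on $X(j)$, and put $H_j=\sum_{c\in\ch(j)}N_c$. We use the same symbols for pullbacks. On any product having $X(c)$ as a factor, $\pi_c$ denotes the $\PP^1$-bundle induced by $X(c)\to Y(c)$.

For a child $c$ of $j$, we put $L_c=H_j-M_c$, where
\[
M_c=\begin{cases}
\sum N_{c'},\ \text{over the block not containing }c,&\text{if $j$ is of type I},\\
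2N_{c'},\ \text{with }\ch(j)=\{c,c'\},&\text{if $j$ is of type II},\\
N_v,\ \text{with $v$ the marked leaf},&\text{if $j$ is of type III},\\
H_c,&\text{if $j$ is of type IV}.
\end{cases}
\]
The bundle $V_j$ on $Y(j)$ is defined as follows.
\begin{itemize}
\item In type I, $V_j=\OO(D_1)\oplus\OO(D_2)$, where $D_1$ and $D_2$ are the sums of the $N_c$ over the two blocks. In particular, $X(j)=\PP^1$ if $j$ is a leaf.
\item In type II, $V_j=\OO^{\oplus3}/\OO(-H_j)$ is defined by three sections of $\OO(1,1)$ on $\PP^1\times\PP^1$ without common zeros.
\item In types III and IV, $V_j$ is the non-split extension of $\OO(M_c)$ by $\OO(L_c)$.
\end{itemize}

\begin{prop}\label{prop:construct}
Let $T$ be a decorated forest.
\begin{itemize}
\item[(1)] Each $V_j$ exists and is nef, with $c_1(V_j)=H_j$. For each child $c$ of $j$, there is an exact sequence
\begin{equation}\label{eq:ext}
0\to\OO(L_c)\to V_j\to\OO(M_c)\to0.
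\end{equation}
\item[(2)] In types {\rm II}, {\rm III} and {\rm IV}, $V_j$ is the only nef extension of this form, up to isomorphism and up to automorphisms of $Y(j)$ acting trivially on cohomology.
\item[(3)] $X_T$ is a Fano manifold, and it is diffeomorphic to a Bott manifold.
\item[(4)] The extremal classes of $X_T$ form the basis $(C_v)$ dual to $(N_v)$. The class $C_v$ is of fiber type exactly when $v$ is a root. If $v$ has parent $p$, then the exceptional divisor of $C_v$ has class $E_v=N_p-L_v$, and $J_0(C_v)=\QQ(N_p-M_v)$.
\end{itemize}
\end{prop}

\begin{proof}
We first deduce (3) and (4) from (1). Number the vertices so that children precede their parents. Then $X_T$ is a tower with $x_j=N_j$ and $y_j=N_j-\frac12H_j$. Hence
\[
-K_{X_T}=\sum_jN_j+\sum_{r\text{ a root}}N_r .
\]
Each $N_j$ is nef, and it is relatively ample for its own stage. So $\sum_jN_j$ is ample, and $X_T$ is Fano. The sequences \eqref{eq:ext} split smoothly, so $X_T$ is diffeomorphic to a Bott manifold.

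We have $C_v=e_v$ if $v$ is a root, and $C_v=e_v-\frac12e_p$ if $v$ has parent $p$. By Lemma~\ref{lem:simplicial}, these are the extremal classes. By \eqref{eq:ext}, the quadric $(N_p-L_v)(N_p-M_v)$ lies in $\calQ$. Its factors have degrees $-1$ and $0$ on $C_v$. So $N_p-M_v$ spans $J_0(C_v)$, and $E_v=N_p-L_v$ by Lemma~\ref{lem:basic}~(3).

We now prove (1) and (2) by induction from the leaves. Type I is clear.

\smallskip
\noindent\underline{Type II.}
The bundle $V_j$ is globally generated, with $c_1=H_j$ and $c_2=2$. So (P4), applied to $\pi_c$, gives \eqref{eq:ext}. The class of an extension of this form lies in
\[
H^1(\OO(1,-3))=H^0(\PP^1,\OO(1))\otimes H^1(\PP^1,\OO(-3))\cong\operatorname{Hom}(\CC^2,\CC^2).
\]
If the extension is nef, then it is non-split on each line $\{z\}\times\PP^1$, because $L_c$ has degree $-1$ there. So its class is an invertible linear map. The group $\mathrm{GL}_2$, acting through the first factor, is transitive on such maps. This proves (2).

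\smallskip
\noindent\underline{Types III and IV.}
Let $v$ be the marked leaf in type III, and any child of $c$ in type IV. The definitions give
\[
L_c-M_c=N_c-M_v-2y_v .
\]
Thus $H^1(X(c),\OO(L_c-M_c))=H^1(Y(c),V_c(-M_v-2y_v))$. The subbundle $\OO(L_v-M_v-2y_v)$ has no cohomology, by (P3) for $\pi_v$. The quotient $\OO(-2y_v)$ is the relative canonical bundle of $\pi_v$, so its $H^1$ is one-dimensional. Hence there is a unique non-split extension, and it remains non-split on the section $\Sigma=\PP(\OO(M_v))\subset X(c)$. The split extension is not nef, since $L_c\cdot C_v=-1$. It remains to prove that $V_j$ is nef.

In type III, we have $M_v=0$, the section $\Sigma$ has class $N_c-H_c$, and $L_c=\Sigma+(H_c-N_v)$. On a curve not contained in $\Sigma$, both $L_c$ and $M_c$ therefore have nonnegative degree. On $\Sigma$, the bundle $V_j$ is the non-split extension of $\OO(N_v)$ by $\OO(-N_v)$. This is the pullback of the Euler sequence of $X(v)=\PP^1$, so $V_j|_\Sigma$ is trivial. Thus $V_j$ is nef.

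For type IV, call a vertex $c$ \emph{planar} if $V_c\cong\OO^{\oplus3}/\OO(-H_c)$. For such $c$, the kernel of $\OO^{\oplus3}\to\OO(N_c)$ on $X(c)$ contains $\OO(-H_c)$ as a subbundle. Its dual $\OO^{\oplus3}/\OO(-N_c)$ is therefore a globally generated extension of $\OO(H_c)$ by $\OO(N_c-H_c)$. By the uniqueness just proved, a vertex $j$ of type III or IV with planar child $c$ and $M_c=H_c$ is again planar.

Vertices of type II are planar. So is a vertex of type I whose only child is a leaf, since $\OO(1)\oplus\OO\cong\OO^{\oplus3}/\OO(-1)$ on $\PP^1$. Hence vertices of type III with two descendants are planar, and so are all vertices of type IV. In particular, $V_j$ is nef in type IV.
\end{proof}

\subsection{Classification}

\begin{prop}\label{prop:class}
Every Fano manifold $X$ whose cohomology ring is a tower ring is isomorphic to $X_T$ for some decorated forest $T$.
\end{prop}

\begin{proof}
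We use induction on $n=\dim X$, the case $n=0$ being trivial. By Theorem~\ref{thm:bundle} and Proposition~\ref{prop:rays}, we may write $X=\PP(V)$ over $X'=X_{T'}$.

Twist $V$ so that $c_1(V)=H=\sum_{v\in U}N_v$ for a set $U$ of vertices of $T'$. Let $N_n$ be the class $\OO(1)$, and let $(C_v)$ be the basis of $H_2(X;\ZZ)$ dual to $N_1,\dots,N_n$. Then $C_n=e_n$. For $v<n$, the class $C_v$ is obtained from $e_v$ by subtracting $\frac12e_p$ if $v$ has a parent $p$ in $T'$, and subtracting $\frac12e_n$ if $v\in U$. By Lemma~\ref{lem:simplicial}, the $C_v$ are the extremal classes of $X$, and $U$ consists of roots of $T'$. In particular $N_n$ is nef, that is, $V$ is nef.

We show that $T$ is obtained from $T'$ by adding a root $n$ with $\ch(n)=U$. If $U=\emptyset$, repeated use of (P4) shows that $V$ is trivial, and we are done. Otherwise choose $c\in U$. By (P4) for $\pi_c$, there is an exact sequence
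\begin{equation}\label{eq:V}
0\to\OO(L)\to V\to\OO(M)\to0,\qquad L=H-M,\quad M=\sum_vm_vN_v,\quad m_c=0.
\end{equation}
Since $M$ is nef, all $m_v\ge0$. At least one of the following three cases occurs.

\smallskip
\noindent\underline{Case 1: $m_v\le H\cdot C_v$ for all $v$.}
Then $L$ and $M$ are the sums of the $N_v$ over two complementary subsets of $U$. If $M\ne0$, then $H^1(\OO(L-M))=0$ by (P3). If $M=0$, the same follows from Kodaira vanishing. So \eqref{eq:V} splits, and $n$ is of type I.

\smallskip
\noindent\underline{Case 2: $m_v>H\cdot C_v$ for some root $v$ of $T'$.}
Consider a surface $\PP^1\times\PP^1\subset X'$ whose rulings are fibers of $\pi_c$ and $\pi_v$. On it, $c_1(V)^2=2H\cdot C_v$ and $c_2(V)=m_v$. By (P2), we get $v\in U$ and $m_v=2$.

Applying (P4) to $\pi_v$ gives a second quotient $\OO(M')$ of $V$ with $M'\cdot C_v=0$. Computing $c_2(V)$ on the same surface gives $M'\cdot C_c=2$. Put $D_1=M-M'$ and $D_2=H-M-M'$. Then
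\[
D_1D_2=M(H-M)-M'(H-M')
\]
vanishes in $H^*(X')$, since both products on the right equal $c_2(V)$. On $X'$ we have $J(C_c)=\QQ y_c$ and $J(C_v)=\QQ y_v$. Differentiating $D_1D_2$ along $C_c$ and $C_v$ therefore gives
\[
-2D_2-D_1=4y_c,\qquad 2D_2-D_1=-4y_v .
\]
Thus $D_2=-y_c-y_v$. This class is integral, so $c$ and $v$ are leaves. Then $H-2M=D_2-D_1=N_c-3N_v$, which gives $U=\{c,v\}$ and $M=2N_v$.

By the K\"unneth formula, \eqref{eq:V} is pulled back from $X(c)\times X(v)$. By Proposition~\ref{prop:construct}~(2), $n$ is of type II.

\smallskip
\noindent\underline{Case 3: $m_v>0$ for some $v$ having a parent $p$ in $T'$.}
We now compute in $H^*(X)$. The class $C_v$ is birational, so $\dim J(C_v)=2$. This space contains $y_v$. Differentiating the relations $(N_p-L_v)(N_p-M_v)$ and $(N_n-L)(N_n-M)$ shows that it also contains $N_p-M_v$ and $m_v(L-M)$. As $(L-M)\cdot C_v=-2m_v$, we obtain
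\[
H-2M=L-M=t(N_p-M_v)-2m_vy_v
\]
for some $t\in\QQ$. The classes $M_v$ and $y_v$ involve only the $N_k$ with $k$ a descendant of $p$. So a comparison of the coefficients at the roots of $T'$ gives $p=c$, $t=1$ and $U=\{c\}$.

The preimage in $X(c)$ of a fiber of $\pi_v$ in $Y(c)$ is the surface $\PP(\OO(1)\oplus\OO)$. On it, $N_v^2=0$, $N_vN_c=N_c^2=1$, and the other $N_k$ are trivial. So $c_1(V)^2=1$ and $c_2(V)=m_v$ there, and (P2) gives $m_v=1$. Hence
\[
M=N_v+\tfrac12(M_v-H_v),
\]
and in particular $M_v\equiv H_v\pmod2$. We go through the possible types of $c$.
\begin{itemize}
\item If $c$ is of type I, the congruence forces $M_v=H_v=0$. So $c$ has an empty block, $v$ is a leaf, and $M=N_v$.
\item If $c$ is of type II or IV, then $M=H_c$.
\item If $c$ is of type III, the congruence forces the marked leaf to be the only child of $v$. So $c$ has exactly two descendants, and $M=H_c$.
\end{itemize}
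By the K\"unneth formula, \eqref{eq:V} is pulled back from $X(c)$. By Proposition~\ref{prop:construct}~(2), $n$ is of type III in the first case and of type IV in the others.
\end{proof}

\begin{rem}\label{rem:typeI}
If all vertices of $T$ are of type I, then $X_T$ is a Fano Bott manifold. Conversely, run the above proof along the Bott tower of a Fano Bott manifold. At each stage, $V$ is a sum of two nef line bundles with total class $H$, so the new vertex is of type I. This recovers the signed rooted forests of \cite{HK}, with the two blocks playing the role of the two signs.
\end{rem}

\begin{prop}\label{prop:c1}
Every $c_1$-preserving isomorphism $H^*(X_{T'})\to H^*(X_T)$ comes from an isomorphism of decorated forests, and it is induced by an isomorphism $X_T\to X_{T'}$.
\end{prop}

\begin{proof}
Identify the two rings. Lemma~\ref{lem:simplicial} applies to both manifolds with the presentation coming from $T$, so they have the same extremal classes. Passing to dual bases, we get a bijection between the vertices of $T$ and $T'$ which matches the classes $N_v$.

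The roots are the vertices $r$ with $c_1\cdot C_r=2$. For a root $r$, the class $y_r$ is the unique element of $J(C_r)$ of degree $1$ on $C_r$. So $H_r=2(N_r-y_r)$, and hence $\ch(r)$, is the same for $T$ and $T'$. Now delete the roots. The manifold of the remaining forest has as its cohomology the subring generated by the other $N_v$, and its first Chern class is $c_1-2\sum_ry_r$. By induction, our bijection is an isomorphism of rooted forests.

If $v$ has parent $p$, then $N_p-M_v$ is the unique element of $J_0(C_v)$ in which $N_p$ has coefficient $1$. So the bijection matches the classes $M_v$. These classes determine the types, the blocks and the marked leaves.

Finally, Proposition~\ref{prop:construct}~(2) lets us lift this isomorphism of decorated forests, vertex by vertex, to an isomorphism $X_T\to X_{T'}$ which matches the $N_v$. Since the $N_v$ generate the rings, it induces the given map.
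\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to detect the vertices of types II, III and IV from the ring alone, without using $c_1$. The next lemma does this.

\begin{lem}\label{lem:nopair}
Let $X$ be a Fano manifold with $H^*(X)\cong H^*(B)$, where $B$ is a Fano Bott manifold. Then $X$ has no birational extremal classes $C,C'$ with $E\cdot C'>0$ and $E'\cdot C>0$.
\end{lem}

\begin{proof}
By Remark~\ref{rem:typeI}, $B=X_T$ with all vertices of type I. We use the presentation of $H^*(X)$ coming from $T$. Write $v\preceq k$ if $v$ is $k$ or a descendant of $k$, and let $d(v,k)$ be their distance in $T$. Then
\[
f_k=y_k^2-\beta_k^2,\qquad 2\beta_k=\sum_{c\in\ch(k)}\pm N_c,\qquad y_k+\beta_k\in A,\qquad N_k=\sum_{v\preceq k}2^{-d(v,k)}y_v .
\]
Let $C$ be a birational extremal class of $X$ with support $\{i,j\}$, where $i<j$, and let $E=\varepsilon(y_j+w)$. We claim that
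\begin{equation}\label{eq:claim}
w=\pm\beta_j,\qquad\beta_k\cdot C=0\quad\text{for all }k>j .
\end{equation}

Since $y_j+\beta_j\in A$ and $y_j\cdot C=\pm\frac12$, the integer $2\beta_j\cdot C$ is odd. So $i\preceq c$ for some child $c$ of $j$, and $t=N_c\cdot C=\pm2\beta_j\cdot C$. For $k<j$, the number $N_k\cdot C$ equals $2^{d(k,c)}t$ if $i\preceq k$, and it is $0$ otherwise. Now $2w$ is an integral combination of these $N_k$, and $2w\cdot C=\pm1$. Hence $t=\pm1$, and (B2) gives $w=\pm\beta_j$.

Next, $|N_j\cdot C|=|y_j\cdot C+t/2|\le1$, and so $|N_k\cdot C|\le1$ whenever $j\preceq k$. For $k>j$, at most one child $c'$ of $k$ has $N_{c'}\cdot C\ne0$, and such a child satisfies $j\preceq c'$. Thus $|\beta_k\cdot C|\le\frac12$. But $\beta_k\cdot C=(y_k+\beta_k)\cdot C$ is an integer. This proves \eqref{eq:claim}.

Now let $C'$ be another birational extremal class. By \eqref{eq:claim}, $E'=\pm(y_k\pm\beta_k)$ for some $k$, and by symmetry we may assume that $k\ge j$. If $k>j$, then $E'\cdot C=0$. If $k=j$, then $E'$ is $\pm(y_j-w)$ or $\pm E$. The class $-E$ is not effective, so $E'\cdot C$ is $0$ or $-1$.
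\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $H^*(B)$ is a tower ring. So (1) and (4) follow from Propositions~\ref{prop:class} and~\ref{prop:c1}. By Proposition~\ref{prop:construct}~(3), $X$ is diffeomorphic to some Bott manifold, and (2) follows from Theorem~\ref{thm:CHJ}.

For (3), write $X=X_T$ and use Proposition~\ref{prop:construct}~(4). If $T$ has a vertex of type II, with children $c$ and $v$, then
\[
E_c\cdot C_v=E_v\cdot C_c=1 .
\]
If $T$ has a vertex of type III or IV, with child $c$, then the same equalities hold for any child $v$ of $c$ such that $N_v$ occurs in $M_c$. Lemma~\ref{lem:nopair} excludes both possibilities. So all vertices of $T$ are of type I, and $X$ is a Fano Bott manifold.
\end{proof}

\begin{rem}
Parts (1) and (4) use only that $H^*(X)$ is a tower ring. So a Fano manifold with the cohomology ring of any tower of $\PP^1$-bundles is diffeomorphic to a Bott manifold.
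\end{rem}

\begin{ex}\label{ex:count}
Counting decorated forests gives the following numbers.
\begin{center}
\begin{tabular}{l|cccc}
dimension&1&2&3&4\\ \hline
Fano manifolds with the cohomology ring of a Bott manifold&1&2&7&20\\
Fano Bott manifolds&1&2&5&13
\end{tabular}
\end{center}
The two additional threefolds are Nos.~3-17 and 3-24 in the list of Mori and Mukai \cite{MM}. The first has a root of type II and is a smooth divisor of degree $(1,1,1)$ in $\PP^1\times\PP^1\times\PP^2$. The second has a root of type III and is the blow-up of $\PP^1\times\PP^2$ along a curve of bidegree $(1,1)$. Adding roots of type IV gives examples in all higher dimensions. They are not Bott manifolds by Proposition~\ref{prop:c1}, and hence they are not toric by \cite{MP}.
\end{ex}

\begin{ex}\label{ex:nonFano}
Theorem~\ref{thm:bundle} fails if ``Fano'' is replaced by ``smooth, projective and rational''. For a point $z\in\PP^2$, Serre's construction gives a vector bundle $V$ with
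\[
0\to\OO(1)\to V\to\mathcal I_z(-1)\to0,\qquad c_1(V)=c_2(V)=0 .
\]
On $\PP(V)$, let $x=c_1(\OO(1))$ and let $\ell$ be the pullback of a line. Then $\PP(V)$ has the same cohomology ring and first Chern class as $\PP^1\times\PP^2$, with $x^2=0$. However, $x$ is big, because $x-\ell$ is effective and $x+k\ell$ is ample for large $k$.

On a line missing $z$, we have $V\cong\OO(1)\oplus\OO(-1)$. So there is a section $Z$ over this line with $x\cdot Z=\ell\cdot Z=1$. Let $X$ be the blow-up of $\PP(V)$ along $Z$. It has the same cohomology ring as the threefold 3-24, namely the tower ring with
\[
y_1=x,\qquad f_1=y_1^2,\qquad f_2=y_2^2-\tfrac14y_1^2,\qquad f_3=y_3^2-\tfrac14\bigl(y_2-\tfrac32y_1\bigr)^2 .
\]
The fiber class $C$ of a $\PP^1$-bundle structure on $X$ would satisfy $J_0(C)=0$, as in the proof of Proposition~\ref{prop:rays}. This forces $C\in\QQ e_3$, and so $x\cdot C=0$. But a big divisor has positive degree on a covering family of curves. Hence $X$ is not a $\PP^1$-bundle.
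\end{ex}

\end{document}
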